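# A short proof of the existence of almost plane waves for the periodic Gross–Pitaevskii equation in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpeshina, Kim and Shterenberg proved that the three-dimensional Gross–Pitaevskii equation with a periodic potential has solutions close to plane waves for most large momenta. We give a short, self-contained proof, with somewhat better estimates. It includes the construction of the non-resonant set and uses no perturbation series or resonance zones. The ingredients are a pigeonhole lemma, monotonicity of the eigenvalues of finite matrices, and one contraction.

## 1. Introduction

Let $V(x)=\sum_{q\in\mathbb Z^3,\ 0<|q|\le R}v_qe^{iq\cdot x}$ be a real trigonometric polynomial, and let $\sigma\in\mathbb R$. We look for solutions of
$$-\Delta u+Vu+\sigma|u|^2u=\lambda u,\qquad u(x)=Ae^{ip\cdot x}\psi(x),\tag{1}$$
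where $A\in\mathbb C$, $p\in\mathbb R^3$, and $\psi$ is $2\pi\mathbb Z^3$-periodic. Such a $u$ satisfies the quasi-periodic boundary conditions on $[0,2\pi]^3$ with quasimomentum $t\equiv p \pmod{\mathbb Z^3}$.

We identify a periodic function $\phi$ with its sequence of Fourier coefficients $(\phi_n)$. The norms $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ and the inner product $\langle\cdot,\cdot\rangle$ always refer to this sequence. In particular, $\|\cdot\|_1$ is the norm denoted $\|\cdot\|_*$ in [KKS], and $\|\phi\psi\|_1\le\|\phi\|_1\|\psi\|_1$.

Fix $0<\delta<1/200$. Throughout, $k$ is sufficiently large in terms of $V$ and $\delta$, and constants depend only on $V$ and $\delta$. Put
$$g=\sigma|A|^2,\qquad \tau=k^{-2-2\delta},\qquad \theta=k^{-1+8\delta}.$$

### Previous results

The high-energy theory of the linear equation was developed by Veliev (see [V]), by Feldman, Knörrer and Trubowitz [FKT], and by Karpeshina [K]. Karpeshina constructed a non-resonant subset $\tilde\chi_3(k,V,\delta)$ of the sphere $|\xi|=k$, of asymptotically full measure, on which the perturbation series converge.

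The best previous result for (1) that I know is due to Karpeshina, Kim and Shterenberg.

> **Theorem** [KKS, Theorem 3.12]. If $p$ is within $\tau$ of $\tilde\chi_3(k,V,\delta)$ and $|g|<k^{-1-6\delta}$, then (1) has a solution with $\lambda$ real and
> $$\|\psi-1\|_1\le\theta,\qquad \lambda=|p|^2+g+O\big((k^{-1+72\delta}+|g|)\,\theta\big).$$

They also describe the isoenergetic surfaces [KKS, Theorem 3.14]. Their proof takes from [K] the non-resonant set, a model operator adapted to the resonance zones, and the convergence of the series. It strengthens these estimates to $\ell^1$ norms and then controls the series along a sequence of effective potentials. The same iteration is used in dimension two [KKS2, DK]. I know of no other proof in dimension three.

### The result

Put $d_n(p)=2p\cdot n+|n|^2$ and $T_p=-\Delta-2ip\cdot\nabla+V$, so that
$$(T_p\phi)_n=d_n(p)\phi_n+\sum_qv_q\phi_{n-q}.$$
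With $\lambda=|p|^2+\mu$, equation (1) reduces to
$$T_p\psi+g|\psi|^2\psi=\mu\psi.\tag{2}$$

Let $Q$ be the projection onto functions of mean zero, and let $L_p=QT_pQ$, acting on $\ell^2(\mathbb Z^3\setminus\{0\})$. Both $T_p$ and $L_p$ are self-adjoint with compact resolvent. Define two continuous functions with values in $[0,\infty]$:
$$\rho(p)=\sum_{q:\,v_q\ne0}\Big|\frac{v_q}{d_q(p)}\Big|,\qquad \Gamma(p)=\frac1{\operatorname{dist}(0,\operatorname{spec}L_p)}=\|L_p^{-1}\|_{\ell^2\to\ell^2}.$$
Call a vector $\xi$ with $|\xi|=k$ **good** if
$$\rho(\xi)\le k^{-1+4\delta},\qquad \Gamma(\xi)\le \tfrac1{40}k^{1+2\delta},\qquad \rho(\xi)^2\,\Gamma(\xi)\le k^{-1+15\delta/2}.\tag{3}$$
Let $\mathcal B_k=\{\nu\in S^2: k\nu\text{ is good}\}$.

**Theorem.** *The following hold for all sufficiently large $k$.*

**(a) Most momenta are good.** *The set $S^2\setminus\mathcal B_k$ has area $O(k^{-2\delta})$. Hence the good vectors have density one in $\mathbb R^3$.*

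**(b) Existence.** *Let $\xi$ be good, $|\xi|=k$, $|p-\xi|<2\tau$ and $|g|\le k^{-1-3\delta}$. Then (2), and hence (1), has a $C^2$ solution with $\psi$ of mean $1$, $\lambda$ real, and*
$$\|\psi-1\|_1\le k^{-1+8\delta},\qquad \lambda=\lambda(p)=|p|^2+g+O(k^{-2+8\delta}).$$
*It is the only solution of (2) with mean $1$ and $\|\psi-1\|_1\le\frac12$.*

**(c) Isoenergetic surfaces.** *Let $|g|\le k^{-1-3\delta}$. For each $\nu\in\mathcal B_k$ there is exactly one $\varkappa(\nu)\in[k-\tau,k+\tau]$ with $\lambda(\varkappa\nu)=k^2$. It satisfies*
$$\varkappa=\sqrt{k^2-g}+O(k^{-3+8\delta}),\qquad \nabla_\nu\varkappa=O(k^{-1+16\delta}).$$
*The surface $\{\varkappa(\nu)\nu:\nu\in\mathcal B_k\}$ has area $4\pi k^2(1+O(k^{-2\delta}))$.*

Section 6 checks that every point of $\tilde\chi_3(k,V,\delta)$ is good. Thus (b) contains the theorem of [KKS] on its original set of momenta.

### What is new

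The main contribution is the proof. Parts (a) and (b) are proved in Sections 2–4, and (c) in Section 5, using nothing from [K] or [KKS]. Beyond basic functional analysis, we need one classical fact [HW, §18.7]: for every $\varepsilon>0$, a positive integer $N$ has $O_\varepsilon(N^\varepsilon)$ representations as a sum of two squares.

The estimates also improve. The allowed size of $|g|$ grows from $k^{-1-6\delta}$ to $k^{-1-3\delta}$, and the error in $\lambda$ falls from $k^{-2+80\delta}$ to $k^{-2+8\delta}$. We do not derive the series expansions that [KKS] obtain along the way.

Several ideas are borrowed. The dimension count in Lemma 1 is a variant of the one in Bourgain's separation lemma for singular sites [B]; see also [BM]. Approximating Bloch eigenvalues by eigenvalues of finite matrices is familiar from [V]. Lemma 4 is an estimate of Wegner type [W]. Section 4 is a Lyapunov–Schmidt argument started from the Rytov approximation $e^f$ of wave optics.

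## 2. Localization in Fourier space

Put $M=2\|V\|_1+3$, and call $n\in\mathbb Z^3$ **singular** if $|d_n(p)|\le M$. Define the scales
$$\ell_0=(\log k)^2,\qquad \ell_{i+1}=\ell_i^5,\qquad r=\ell_4.$$
Thus $r$ is a fixed power of $\log k$. In this section $p\in\mathbb R^3$ is arbitrary.

**Lemma 1 (an empty shell).** *For every singular $n$ there is $s\in[\ell_0,r/3]$ such that no site $n+m$ with $s\le|m|\le3s$ is singular.*

*Proof.* Let $S=\{m: n+m\text{ is singular}\}$ and $y=2(p+n)$. For $m\in S$,
$$\big|\,y\cdot m+|m|^2\big|=|d_{n+m}-d_n|\le2M.\tag{4}$$
Let $F_i$ be the real span of $\{m\in S:|m|\le\ell_i\}$. Since $F_0\subset\dots\subset F_4\subset\mathbb R^3$, we have $F_i=F_{i+1}$ for some $i\le3$. Put $\ell=\ell_i$.

Choose a basis of $F_i$ consisting of vectors $m_j\in S$ with $|m_j|\le\ell$. By (4), $|y\cdot m_j|\le2\ell^2$. The Gram determinant of the basis is a positive integer, so the basis spans a parallelepiped of volume at least $1$ in $F_i$. By Cramer's rule, the coordinates of any $m\in F_i$ are at most $\ell^2|m|$ in absolute value. Hence
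$$|y\cdot m|\le6\ell^4|m|\qquad(m\in F_i).$$

Now let $m\in S$ with $|m|\le\ell^5$. Then $m\in F_{i+1}=F_i$, so (4) gives $|m|^2\le6\ell^4|m|+2M$. Therefore $|m|<7\ell^4$. Take $s=7\ell^4$, and note that $3s\le\ell^5\le r$. ∎

**Lemma 2 (cutting off).** *Let $E\in[-1,1]$, and let $\phi$ in the domain of $L_p$ satisfy*
$$\|\phi\|_\infty=1,\qquad \eta:=\|(L_p-E)\phi\|_\infty\le1.$$
*Then there are a singular $n\ne0$ and a vector $\chi$ supported in $\{m\neq0:|m-n|\le r\}$ such that*
$$\|\chi\|_2\ge1,\qquad\|(L_p-E)\chi\|_2\le r^2\eta+k^{-3}.$$

*Proof.* Since $\phi\in\ell^2$, there is $n\neq0$ with $|\phi_n|=1$. For every $m\ne0$,
$$|d_m-E|\,|\phi_m|\le\eta+\|V\|_1\max_{|m'-m|\le R}|\phi_{m'}|.$$
Taking $m=n$ shows that $n$ is singular. At a nonsingular $m$, the same inequality gives
$$|\phi_m|\le\tfrac12\eta+\tfrac12\max_{|m'-m|\le R}|\phi_{m'}|.$$

Take $s$ from Lemma 1. If $m$ is within $R$ of the sphere of radius $2s$ about $n$, we can iterate the last inequality $\lfloor s/R\rfloor$ times inside the empty shell. Since $s\ge(\log k)^2$, this gives
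$$|\phi_m|\le\eta+2^{-\lfloor s/R\rfloor}\le\eta+k^{-4}.\tag{5}$$

Let $B$ be the ball of radius $2s$ about $n$, and put $\chi=1_B\phi$. Then $|\chi_n|=1$ and
$$(L_p-E)\chi=1_B(L_p-E)\phi+[L_p,1_B]\phi.$$
The commutator involves only values $\phi_m$ covered by (5). So $(L_p-E)\chi$ has $O(r^3)$ nonzero entries, each of size $O(\eta+k^{-4})$. Its $\ell^2$ norm is at most $Cr^{3/2}(\eta+k^{-4})\le r^2\eta+k^{-3}$. ∎

We use Lemma 2 twice. First, it turns an $\ell^2$ bound for $L_p^{-1}$ into an $\ell^1$ bound.

**Lemma 3.** *If $\Gamma(p)\le k^2$, then $\|L_p^{-1}\|_{\ell^1\to\ell^1}\le1+2r^2\Gamma(p)$.*

*Proof.* Let $h\ne0$ be finitely supported and put $\phi=L_p^{-1}h$. Scale so that $\|\phi\|_\infty=1$. If $\|h\|_\infty\le1$, then Lemma 2 with $E=0$ gives
$$1\le\|\chi\|_2\le\Gamma(p)\big(r^2\|h\|_\infty+k^{-3}\big),$$
and so $1\le2r^2\Gamma(p)\|h\|_\infty$. Whether or not $\|h\|_\infty\le1$, it follows that
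$$\|L_p^{-1}h\|_\infty\le(1+2r^2\Gamma(p))\|h\|_\infty.$$
Thus every row of the matrix $L_p^{-1}$ has $\ell^1$ norm at most $1+2r^2\Gamma(p)$. The matrix is Hermitian, so the same holds for every column. ∎

## 3. Most directions are good: proof of (a)

Let $z$ be the height and $\alpha$ the longitude on $S^2$ with respect to any axis. The area element is $dz\,d\alpha$. Taking the axis along $n\neq0$, we get
$$\operatorname{area}\{\nu:|d_n(k\nu)|\le a\}\le\frac{2\pi a}{k|n|}.\tag{6}$$

**Lemma 4.** *Let $k^{-2}\le\gamma\le1$. The directions $\nu$ for which $L_{k\nu}$ has an eigenvalue in $[-\gamma,\gamma]$ form a set of area $O(k\gamma+k^{-1/2})$.*

*Proof.* **Step 1: singular sites near the line $\mathbb R\nu$.** Discard every $\nu$ for which some $n\ne0$ is singular (for $p=k\nu$) and satisfies $|\nu\times n|\le5r$. For such an $n$, put $x=\nu\cdot n$. Then
$$x(x+2k)=d_n-|\nu\times n|^2=O(r^2),$$
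so $x$ is within $O(r^2/k)$ of $0$ or of $-2k$. Therefore the integer $N=|n|^2=d_n-2kx$ is within $O(r^2)$ of $0$ or of $4k^2$.

This confines $N$ to a set of $O(r^2)$ values that does not depend on $\nu$. Each value comes from $O(N^{1/2+1/8})$ vectors $n$: fix one coordinate and use the bound for sums of two squares. By (6) with $a=M$, the discarded area is at most
$$C\sum_N\frac{N^{1/2+1/8}}{kN^{1/2}}\le Cr^2k^{-3/4}\le k^{-1/2}.$$

**Step 2: reduction to finite matrices.** Suppose $\nu$ was not discarded and $L_{k\nu}$ has an eigenvalue $E\in[-\gamma,\gamma]$. Apply Lemma 2 to an eigenvector, so that $\eta=0$. The resulting singular site $n$ has $|\nu\times n|>5r$. It also has $|n|\le3k$, because $d_n\ge|n|(|n|-2k)$.

Choose $c\in r\mathbb Z^3$ with $|c-n|\le r$. Then $4r<|c|\le4k$, and $\chi$ is supported in
$$B_c=\{m\in\mathbb Z^3:|m-c|\le2r\}.$$
Let $L^c(\nu)$ be the Hermitian submatrix of $L_{k\nu}$ indexed by $B_c$. Since $\|(L^c(\nu)-E)\chi\|_2\le k^{-3}\|\chi\|_2$, we conclude that
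$$|\nu\times c|>4r\quad\text{and}\quad L^c(\nu)\text{ has an eigenvalue in }[-2\gamma,2\gamma].\tag{7}$$

**Step 3: monotonicity.** Fix $c$, take the axis along $c$, and fix $\alpha$. The condition $|\nu\times c|=|c|\sqrt{1-z^2}>4r$ defines an interval of $z$. On this interval $|\partial_z\nu|=(1-z^2)^{-1/2}<|c|/(4r)$. So for every $m\in B_c$,
$$\partial_z\,d_m(k\nu)=2k\big(|c|+\partial_z\nu\cdot(m-c)\big)\ge k|c|.$$

The off-diagonal entries of $L^c$ do not depend on $z$. By the min–max principle, each of its $O(r^3)$ ordered eigenvalues increases at rate at least $k|c|$. Each therefore lies in $[-2\gamma,2\gamma]$ on a set of $z$ of length at most $4\gamma/(k|c|)$.

Hence (7) holds on a set of area $O(r^3\gamma/(k|c|))$. Summing over $c$ gives
$$\frac{C\gamma}{k}\sum_{c\in r\mathbb Z^3,\ 0<|c|\le4k}\frac{r^3}{|c|}\le Ck\gamma.\qquad∎$$

Apply Lemma 4 with $\gamma=40k^{-1-2\delta}$. Apply (6) with $a=k^{1-2\delta}$ to the finitely many frequencies of $V$. Outside a set of directions of area $O(k^{-2\delta})$, we obtain
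$$\Gamma(k\nu)\le\tfrac1{40}k^{1+2\delta},\qquad\rho(k\nu)\le\|V\|_1k^{-1+2\delta}.$$
These imply (3). Integrating in $k$ gives the density statement, and (a) is proved.

## 4. The nonlinear equation: proof of (b)

Write $\rho=\rho(\xi)$ and $\Gamma=\Gamma(\xi)$.

**Step 1: passing from $\xi$ to $p$.** For any $p$ with $|p|\le k+1$ we have $|n|\le3k+2+|d_n(p)|/k$, because $d_n(p)\ge k|n|$ when $|n|>3k+2$. So for $w$ in the domain of $L_p$,
$$\|\nabla w\|_2\le4k\|w\|_2+k^{-1}\|L_pw\|_2.\tag{8}$$

Now let $|p-\xi|<2\tau$. Since $L_p-L_\xi=-2i(p-\xi)\cdot\nabla$, inequality (8) at $\xi$ and (3) give
$$\|(L_p-L_\xi)L_\xi^{-1}\|_{\ell^2\to\ell^2}\le4\tau(4k\Gamma+k^{-1})\le\tfrac12.$$
Hence $\Gamma(p)\le2\Gamma$. Also $\rho(p)\le2\rho$, because for $v_q\ne0$ we have $|d_q(\xi)|\ge|v_q|/\rho\ge1$ and $|d_q(p)-d_q(\xi)|\le4R\tau$.

By Lemma 3, the norm of $L_p^{-1}$ on $\ell^1$ is at most $\Gamma_1:=1+4r^2\Gamma$. Since $r$ is a power of $\log k$, (3) and the bound on $g$ give
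$$\Gamma_1|g|=o(1),\qquad \rho+\Gamma_1\rho^2=o(\theta).\tag{9}$$

**Step 2: an approximate solution.** Let
$$f=-\sum_{q:\,v_q\neq0}\frac{v_q}{d_q(p)}e^{iq\cdot x}.$$
Then $\|f\|_1\le2\rho$ and $(-\Delta-2ip\cdot\nabla)f=-V$. Consequently
$$T_pe^f=-(\nabla f\cdot\nabla f)\,e^f.$$
Let $\omega$ be $e^f$ divided by its mean. Since $f$ has frequencies of size at most $R$,
$$\langle\omega,1\rangle=1,\qquad\|\omega-1\|_1\le C\rho,\qquad\|T_p\omega\|_1\le C\rho^2.\tag{10}$$

**Step 3: the contraction.** On the complete metric space
$$X=\{\psi:\langle\psi,1\rangle=1,\ \|\psi-1\|_1\le\tfrac12\}$$
define
$$\mu(\psi)=\frac{\langle\psi,T_p\omega\rangle+g\langle|\psi|^2\psi,\omega\rangle}{\langle\psi,\omega\rangle},$$
$$\mathcal N(\psi)=T_p\omega+\big(g|\psi|^2-\mu(\psi)\big)\psi,\qquad\Phi(\psi)=\omega-L_p^{-1}Q\,\mathcal N(\psi).$$

The denominator is $1+O(\rho)$. By (10) and the algebra property of $\|\cdot\|_1$, the maps $\mu$ and $\mathcal N$ are Lipschitz on $X$ with constant $C(\rho^2+|g|)$. Moreover $\mu(1)=g+O(\rho^2)$, so $\|\mathcal N(1)\|_1\le C\rho^2$. By (9),
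$$\operatorname{Lip}\Phi\le C\Gamma_1(\rho^2+|g|)\le\tfrac12,\qquad\|\Phi(1)-1\|_1\le C(\rho+\Gamma_1\rho^2)\le\tfrac12\theta.$$

So $\Phi$ maps $X$ into itself and has a unique fixed point $\psi$. It satisfies $\|\psi-1\|_1\le\theta$ and
$$|\mu(\psi)-g|\le C(\rho^2+|g|\theta)\le Ck^{-2+8\delta}.$$

**Step 4: the fixed point solves (2).** The fixed point equation says that $\psi-\omega$ lies in the domain of $L_p$ and that $QF=0$, where
$$F=T_p\psi+g|\psi|^2\psi-\mu(\psi)\psi.$$
So $F$ is constant. The definition of $\mu(\psi)$ says that $\langle F,\omega\rangle=0$. Since $\omega$ has mean $1$, we get $F=0$.

Pairing (2) with $\psi$ shows that $\mu$ is real. Equation (2) also gives $(d_n\psi_n)\in\ell^1$, so $\sum|n|^2|\psi_n|<\infty$ and $\psi\in C^2$.

Conversely, suppose $(\psi,\mu)$ solves (2) with $\psi\in X$. Pairing with $\omega$ gives $\mu=\mu(\psi)$, and applying $L_p^{-1}Q$ gives $\psi=\Phi(\psi)$. This proves uniqueness and completes (b). ∎

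## 5. Isoenergetic surfaces: proof of (c)

On the ball $|p-\xi|<2\tau$, the operator $L_p$ depends affinely on $p$. It is an isomorphism from the mean-zero sequences with $\sum|n|^2|w_n|<\infty$ onto the mean-zero sequences in $\ell^1$. So the contraction $\Phi$ is smooth in $(p,\psi)$ as a map of real Banach spaces. By the implicit function theorem, $\mu$ and $\psi$ are smooth in $p$, with $\psi-1$ taking values in the weighted space. We claim that
$$|\nabla_p\mu|\le Ck\theta^2=Ck^{-1+16\delta}.\tag{11}$$

Let a prime denote the derivative in $p$ along a unit vector $e$, and put $D=-2ie\cdot\nabla$. Differentiating (2) gives
$$(T_p+g|\psi|^2-\mu)\psi'+D\psi+g(|\psi|^2)'\psi=\mu'\psi.\tag{12}$$
By (2), $\|L_p(\psi-1)\|_2\le C$. So (8) gives $\|D\psi\|_2\le Ck\theta$. Both $D\psi$ and $\psi'$ have mean zero.

Pair (12) with $\psi$. The first term vanishes by (2) and self-adjointness, leaving
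$$\mu'\|\psi\|_2^2=\langle D\psi,\psi-1\rangle+2g\operatorname{Re}\langle\psi',|\psi|^2\psi-1\rangle.$$
Hence
$$|\mu'|\le C\theta\big(k\theta+|g|\,\|\psi'\|_2\big).\tag{13}$$

Next apply $L_p^{-1}Q$ to (12):
$$\|\psi'\|_2\le C\Gamma\big((|g|+|\mu|)\|\psi'\|_2+k\theta+|\mu'|\big).$$
Since $\Gamma(|g|+|\mu|)=o(1)$, this gives $|g|\,\|\psi'\|_2\le k\theta+|\mu'|$. Substituting into (13) proves (11).

Now let $\nu\in\mathcal B_k$. By (11), the function $s\mapsto\lambda(s\nu)=s^2+\mu(s\nu)$ has derivative at least $k$ on $[k-\tau,k+\tau]$. Since $\mu=o(k\tau)$, its values at the endpoints lie on opposite sides of $k^2$. So $\varkappa$ exists and is unique.

The identity $\varkappa^2-(k^2-g)=g-\mu=O(k^{-2+8\delta})$ gives the estimate for $\varkappa$. The implicit function theorem extends $\varkappa$ smoothly near $\nu$ and gives $|\nabla_\nu\varkappa|\le C|\nabla_p\mu|$.

Finally, the area element of the surface is
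$$\varkappa\sqrt{\varkappa^2+|\nabla_\nu\varkappa|^2}\,d\nu=k^2(1+O(k^{-3}))\,d\nu,$$
so the area formula follows from (a). ∎

## 6. The original non-resonant set consists of good vectors

The Theorem is now proved. This section only compares our set with the one used in [KKS]. Every $\xi\in\tilde\chi_3(k,V,\delta)$ has the following property ([K], restated in [KKS, Theorem 2.1 and Corollary 2.3]).

> **(P)** The operator $T_\xi$ has exactly one eigenvalue $E$ in $[-\gamma,\gamma]$, where $\gamma=k^{-1-\delta}$. It is simple, and its spectral projection differs in norm from the projection onto constants by $O(k^{-1+3\delta})$.

**Proposition.** *Every $\xi$ with $|\xi|=k$ and property (P) is good.*

*Proof.* By (P), the eigenfunction can be written as $\varphi=1+w$, where $w$ has mean zero and $\varepsilon:=\|w\|_2=O(k^{-1+3\delta})$. For $q\ne0$ the eigenvalue equation reads $v_q=(E-d_q)w_q-(Vw)_q$. So $|v_q|\le(|d_q|+C)\varepsilon$. Hence $|v_q/d_q|\le2\varepsilon$ whenever $v_q\ne0$, and
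$$\rho(\xi)=O(k^{-1+3\delta}).$$

Suppose that $L_\xi h=E'h$ with $\|h\|_2=1$ and $|E'|\le\gamma/2$. Then $T_\xi h=E'h+b$ for a constant $b$. Pairing with $\varphi$ gives $b=(E-E')\langle h,\varphi\rangle$, and $|\langle h,\varphi\rangle|=|\langle h,w\rangle|\le\varepsilon$. Thus
$$\|T_\xi h\|_2\le(\tfrac12+2\varepsilon)\gamma.$$
But the component of $h$ orthogonal to $\varphi$ has norm at least $1-\varepsilon$, so (P) gives $\|T_\xi h\|_2\ge(1-\varepsilon)\gamma$. This is a contradiction.

Therefore $\Gamma(\xi)\le2k^{1+\delta}$ and $\rho(\xi)^2\Gamma(\xi)=O(k^{-1+7\delta})$. All three conditions in (3) hold. ∎

Part (b) therefore applies to every momentum and amplitude allowed in [KKS, Theorem 3.12], and it implies the estimates stated there.

## References

[B] J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications*, Annals of Mathematics Studies 158, Princeton University Press, 2005.

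[BM] M. Berti, A. Maspero, *Long time dynamics of Schrödinger and wave equations on flat tori*, arXiv:1811.06714.

[DK] A. Duaibes, Yu. Karpeshina, *Resonant solutions of the non-linear Schrödinger equation with periodic potential*, arXiv:2312.17687.

[FKT] J. Feldman, H. Knörrer, E. Trubowitz, *The perturbatively stable spectrum of a periodic Schrödinger operator*, Invent. Math. 100 (1990), 259–300.

[HW] G. H. Hardy, E. M. Wright, *An Introduction to the Theory of Numbers*, Oxford University Press.

[K] Yu. Karpeshina, *Perturbation Theory for the Schrödinger Operator with a Periodic Potential*, Lecture Notes in Mathematics 1663, Springer, 1997.

[KKS] Yu. Karpeshina, S. Kim, R. Shterenberg, *Solutions of Gross–Pitaevskii equation with periodic potential in dimension three*, Algebra i Analiz 35 (2023), no. 1, 204–225; arXiv:2202.06792. Theorem numbers refer to the arXiv version.

[KKS2] Yu. Karpeshina, S. Kim, R. Shterenberg, *Solutions of Gross–Pitaevskii equation with periodic potential in dimension two*, arXiv:1805.03974.

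[V] O. A. Veliev, *Perturbation theory for the periodic multidimensional Schrödinger operator and the Bethe–Sommerfeld conjecture*, arXiv:math-ph/0610057.

[W] F. Wegner, *Bounds on the density of states in disordered systems*, Z. Phys. B 44 (1981), 9–15.
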